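# A short proof of the Chan–Leung–Li representation theorem for Berezin–Toeplitz quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Leung and Li attach to each point $z_0$ of a compact prequantized Kähler manifold a space $H_{z_0}$ built from peak sections, and show that it is a representation of the Berezin–Toeplitz star product. Their proof uses Feynman graph expansions, formal Hilbert spaces and an extended Wick algebra. We replace these by one integration by parts and one geometric series. The proof also gives locality and a formula for the action. It needs no $K$-coordinates of infinite order, and it repairs an error exponent in the original argument.

## 1. The theorem and its history

### Setting

Let $X$ be a compact Kähler manifold of complex dimension $n$, with prequantum line bundle $(L,h)$ and volume form $dV$. Give sections of $L^m$ the inner product
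$$\langle s,t\rangle=m^n\int_X h^m(s,t)\,dV .$$
Let $\Pi_m$ be the orthogonal projection onto $H^0(X,L^m)$. The Toeplitz operator of $f\in C^\infty(X)$ is $T_{f,m}s=\Pi_m(fs)$. It has norm at most $\sup|f|$, and its adjoint is $T_{\bar f,m}$.

The Berezin–Toeplitz star product $f\star g=\sum_k\hbar^kC_k(f,g)$, where $C_0(f,g)=fg$, is due to Bordemann–Meinrenken–Schlichenmaier [BMS] and Schlichenmaier [S]. It is defined by the estimates
$$\Big\|T_{f,m}T_{g,m}-\sum_{k<N}m^{-k}T_{C_k(f,g),m}\Big\|=O(m^{-N})\qquad(N\ge1).\tag{1}$$

Fix $z_0\in X$. On a coordinate ball $U$ centred at $z_0$, choose a holomorphic frame $\sigma$ of $L$. Write $h(\sigma,\sigma)=e^{-\varphi}$ and $dV=e^{\psi}d\lambda$, where $\lambda$ is Lebesgue measure. We require only that
$$\varphi=|z|^2+O(|z|^4).\tag{2}$$
The $K$-coordinates and $K$-frames assumed in [CLL1] satisfy (2). So do the finite-order normal coordinates and frames of [Ti], which always exist. Shrink $U$ so that $\varphi\ge|z|^2/2$ and $\psi$ is bounded on $U$.

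Put $B_m=\{|z|\le\log m/\sqrt m\}$. For $|p|<l$ and large $m$, Tian's peak sections [Ti, Lemma 1.2], normalized as in [CLL1], are sections $S_{m,p,l}\in H^0(X,L^m)$ such that
$$
\begin{gathered}
S_{m,p,l}-z^p\sigma^m\ \text{ vanishes to order at least $2l$ at }z_0,\\
\|S_{m,p,l}\|^2=\big(1+O(m^{-2l})\big)\,\|1_{B_m}z^p\sigma^m\|^2 .
\end{gathered}\tag{3}
$$
Fix any family satisfying (3), and set it to zero for small $m$.

### The space $H_{z_0}$

Let $\mathcal F=\mathbb C[[z,\hbar]]$ and $\mathcal W=\mathbb C[[z,\bar z,\hbar]]$. A hat denotes the Taylor series at $z_0$, regarded as an element of $\mathcal W$.

A *sequence* is a family $\alpha_{m,r}\in H^0(X,L^m)$, indexed by $m,r\ge1$, with $\sup_m\|\alpha_{m,r}\|<\infty$ for each $r$. (The additional row $r=0$ in [CLL1] plays no role.) Each $a=\sum a_{p,k}\hbar^kz^p\in\mathcal F$ gives a sequence
$$S(a)_{m,r}=\sum_{2k+|p|\le r}a_{p,k}\,m^{-k}S_{m,p,r+1}.$$

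For $\theta\ge\frac12$, let $V_\theta$ be the space of sequences $\alpha$ for which some $a\in\mathcal F$ satisfies
$$\big\langle\alpha_{m,r}-S(a)_{m,r},\,S_{m,q,r+1}\big\rangle=O\big(m^{-\theta(r+1)}\big)\qquad(r\ge1,\ |q|\le r).\tag{4}$$
We call $a$ the *coefficient series* of $\alpha$. Write $\alpha\sim\beta$ if $\alpha-\beta$ has coefficient series $0$. The admissible sequences of [CLL1, Definition 3.4] are the elements of $V_1$, and
$$H_{z_0}=V_1/\!\sim .$$

A formal function $f=\sum\hbar^kf_k\in C^\infty(X)[[\hbar]]$ acts on sequences by
$$(T_f\alpha)_{m,r}=\sum_{k\le r}m^{-k}\,T_{f_k,m}\,\alpha_{m,r}.$$
The truncation only serves to make the sum finite. Each omitted term is $O(m^{-r-1})$.

**Theorem.**

1. *Each $\alpha\in V_{1/2}$ has a unique coefficient series. The natural maps $H_{z_0}\to V_{1/2}/\!\sim\ \to\mathcal F$ are isomorphisms.*

2. *Let $P:\mathcal W\to\mathcal F$ be the $\mathbb C[[\hbar]]$-linear map defined in (7) below. If $\alpha\in V_{1/2}$ has coefficient series $a$, then $T_f\alpha$ lies in $V_{1/2}$ and has coefficient series $P(\hat fa)$. Thus $T_f$ acts on $H_{z_0}$, and its action depends only on the infinite jet of $f$ at $z_0$.*

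3. *This action makes $H_{z_0}$ a representation of $(C^\infty(X)[[\hbar]],\star)$. In particular, for $f,g\in C^\infty(X)$,*
$$T_fT_g=T_{fg}+\sum_{k\ge1}\hbar^kT_{C_k(f,g)}\qquad\text{on }H_{z_0}.$$

Part 3 is the main theorem of [CLL1] (Theorem 3.16 there). The space and the action are theirs: one applies the Toeplitz operators to a sequence and reads off the coefficients.

The larger space $V_{1/2}$ of representatives is needed because [CLL1, Lemma 3.12], which asserts that $T_fV_1\subset V_1$, is false as printed. Section 4 shows that $V_\theta$ is not invariant for any $\theta>\frac12$. By part 1, the correction leaves $H_{z_0}$ unchanged.

### Previous work and what is new

Bordemann and Waldmann [BW] constructed formal GNS representations at the points of a Kähler manifold and asked how they relate to prequantum line bundles. The theorem of Chan, Leung and Li [CLL1] was a response to that question. It is restated in their survey [CLL3]. Their sequel [CLL2] uses Fedosov connections to build related module sheaves in the real analytic setting.

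The proof in [CLL1] is the only one I know of. It compares with the present proof as follows.

| Task | In [CLL1] | Here |
|---|---|---|
| Construct the formal projection | Feynman–Laplace theorem, formal Hilbert spaces, a Wick algebra with negative powers of $\hbar$, star logarithms, and a recursion for Wick symbols (Section 2) | A geometric series (Lemma 2) |
| Compare it with $\Pi_m$ | Full asymptotic expansions of inner products (Section 2.2, Lemma 3.12, Appendix) | The exact identity (6) and norm bounds (Lemmas 1 and 3) |
| Pass to the quotient | A separate integral estimate (Lemma 3.13) | Taking adjoints in Lemma 3 |
| Check multiplicativity | Estimate (1) | Estimate (1) |

The new point is that no integral has to be expanded. The projection $\Pi_m$ annihilates the images of $n$ explicit first-order operators, and every formal series is holomorphic modulo those images.

The only results we import are (1) and (3), which define the objects in the statement. Estimate (1) is used only in the last step. No lemma of [CLL1] is used.

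The individual tools have precedents. Identity (6) is the integration by parts behind Tuynman's lemma [Tu]. Karabegov and Schlichenmaier [KS] use integration by parts to characterize formal integrals. Reduction modulo such relations by a geometric series is a standard device of homological perturbation theory [GJ, J]. The symmetry argument in Lemma 1 is a version of the almost-orthogonality argument of Tian [Ti] and Ruan [R].

## 2. Three lemmas

In all estimates $r$ is fixed, $m\to\infty$, and
$$\varepsilon=m^{-(r+1)/2}.$$
Constants may depend on anything except $m$. For sections, $O(\cdot)$ refers to the norm $\|\cdot\|$.

Give $z_j$ and $\bar z_j$ *weight* 1, and give $\hbar$ weight 2. For $u\in\mathcal W$, let $u_{\le r}$ be the polynomial formed by its terms of weight at most $r$. Fix $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $z_0$. For $w\in C_c^\infty(U)[\hbar]$, write
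$$[w]=w|_{\hbar=1/m}\,\sigma^m,$$
extended by zero to a smooth section of $L^m$. We have the basic estimate
$$\hat w_{\le r}=0\quad\Longrightarrow\quad[w]=O(\varepsilon).\tag{5}$$
Indeed, the coefficient of $\hbar^k$ in $w$ is then $O(|z|^{d})$ with $d=\max(r+1-2k,0)$, and rescaling gives
$$m^n\int_{\mathbb C^n}|z|^{2d}e^{-m|z|^2/2}\,d\lambda=O(m^{-d}).$$

### Peak sections are almost monomials

Tian constructs peak sections as small corrections of cut-off monomials. The first lemma shows that every family satisfying (3) has this form.

**Lemma 1.** *For $a\in\mathcal F$, we have $S(a)_{m,r}=[\chi a_{\le r}]+O(\varepsilon)$.*

*Proof.* Put $l=r+1$, fix $|p|<l$, and set
$$t=1_{B_m}z^p\sigma^m,\qquad R=S_{m,p,l}-t.$$
Since $\|t-[\chi z^p]\|^2=O(m^ne^{-(\log m)^2/2})$, it suffices to prove $R=O(\varepsilon)$. By (3),
$$\|R\|^2+2\operatorname{Re}\langle R,t\rangle=O(m^{-2l}).$$
So it is enough to show that $|\langle R,t\rangle|\le C\varepsilon\|R\|$.

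On $B_m$, write $R=R_0\sigma^m$ and $e^{\psi-m\varphi}=\gamma\,e^{-m|z|^2}$. For large $m$ we have $|z|\le m^{-1/4}$ on $B_m$. By (2), the derivatives of order $j\ge0$ of
$$\log\gamma=\psi-m(\varphi-|z|^2)$$
are therefore $O(m^{j/4})$ on $B_m$. Hence $\gamma^{-1}$ is bounded, and the derivatives of order $j$ of $\bar z^p\gamma$ are also $O(m^{j/4})$. If $\tau$ is the Taylor polynomial of $\bar z^p\gamma$ of degree $2l-1$, it follows that
$$|\bar z^p\gamma-\tau|\le Cm^{l/2}|z|^{2l}\qquad\text{on }B_m.$$

The function $R_0$ is holomorphic and vanishes to order at least $2l$. Averaging over $z\mapsto e^{i\vartheta}z$ therefore gives $\int_{B_m}R_0\,\tau\,e^{-m|z|^2}d\lambda=0$. By Cauchy–Schwarz,
$$|\langle R,t\rangle|=\Big|m^n\!\int_{B_m}R_0\,(\bar z^p\gamma-\tau)\,e^{-m|z|^2}d\lambda\Big|\le C'm^{l/2}m^{-l}\|R\|=C'\varepsilon\|R\|.\qquad\square$$

### Integration by parts and division

Write $\partial_j=\partial/\partial z_j$, $\varphi_j=\partial_j\varphi$ and $\psi_j=\partial_j\psi$. Define
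$$D_jw=\varphi_jw-\hbar\,(\partial_jw+\psi_jw).$$
These operators act on $C_c^\infty(U)[\hbar]$. Through Taylor series they also act on $\mathcal W$, where they do not lower weight.

Let $s=s_0\sigma^m$ be holomorphic on $U$. Since $\partial_j\bar s_0=0$,
$$\langle[D_jw],s\rangle=-m^{n-1}\int_U\partial_j\big(w\,\bar s_0\,e^{\psi-m\varphi}\big)\,d\lambda=0,$$
where $\hbar=1/m$ in the integrand. Thus, for every $m$,
$$\Pi_m[D_jw]=0\qquad\text{for all }w\in C_c^\infty(U)[\hbar].\tag{6}$$

**Lemma 2.** *There is a $\mathbb C[[\hbar]]$-linear map $P:\mathcal W\to\mathcal F$ with $u-Pu\in\sum_jD_j\mathcal W$ for all $u\in\mathcal W$.*

*Proof.* Factor out of each monomial the first $\bar z_j$ that divides it, if there is one. This writes
$$u=\rho u+\sum_j\bar z_jQ_ju,\qquad\rho u=u|_{\bar z=0}\in\mathcal F,$$
with $\mathbb C[[\hbar]]$-linear maps $\rho$ and $Q_j$. Put $K=\sum_j(\bar z_j-D_j)Q_j$, so that
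$$1-K=\rho+\sum_jD_jQ_j .$$

For this proof only, give $z_j,\bar z_j$ degree 1 and $\hbar$ degree 3. Then $Q_j$ lowers degree by 1. By (2), the operator
$$\bar z_j-D_j=(\bar z_j-\hat\varphi_j)+\hbar\partial_j+\hbar\hat\psi_j$$
raises degree by at least 2. So $K$ strictly raises degree, and $v=\sum_{i\ge0}K^iu$ converges in $\mathcal W$. We obtain $u=(1-K)v=\rho v+\sum_jD_jQ_jv$. Hence we may take
$$P=\rho\sum_{i\ge0}K^i.\tag{7}$$
This proves the lemma. $\square$

### Toeplitz operators on peak sections

**Lemma 3.** *Let $f\in C^\infty(X)[[\hbar]]$, $a\in\mathcal F$ and $b=P(\hat fa)$. Then*
$$(T_fS(a))_{m,r}=S(b)_{m,r}+O(\varepsilon).$$

*Proof.* By Lemma 2, $\hat fa=b+\sum_jD_ju_j$ for some $u_j\in\mathcal W$. Put $f'=\sum_{k\le r}\hbar^kf_k$ and
$$w=f'\chi a_{\le r}-\chi b_{\le r}-\sum_jD_j\big(\chi\,(u_j)_{\le r}\big)\in C_c^\infty(U)[\hbar].$$
Neither multiplication nor $D_j$ lowers weight, so $\hat w_{\le r}=0$. By (5), $[w]=O(\varepsilon)$. Applying $\Pi_m$ and using (6) gives
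$$\Pi_m[f'\chi a_{\le r}]=\Pi_m[\chi b_{\le r}]+O(\varepsilon).$$
By Lemma 1, we may replace $[\chi a_{\le r}]$ by $S(a)_{m,r}$ and $[\chi b_{\le r}]$ by $S(b)_{m,r}$. The left side becomes $(T_fS(a))_{m,r}$, and $\Pi_m$ fixes the holomorphic section $S(b)_{m,r}$. $\square$

## 3. Proof of the theorem

Call a sequence $\nu$ *null* if
$$\langle\nu_{m,r},S(c)_{m,r}\rangle=O(\varepsilon)\qquad\text{for all }c\in\mathcal F\text{ and all }r\ge1.$$
For $|q|\le r$ we have $S(z^q)_{m,r}=S_{m,q,r+1}$, and every $S(c)_{m,r}$ is a combination of these sections with bounded coefficients. So condition (4) with $\theta=\frac12$ says exactly that $\alpha-S(a)$ is null. By Cauchy–Schwarz, a sequence with $\nu_{m,r}=O(\varepsilon)$ for every $r$ is null.

**Part 1.** For uniqueness we must show that $S(a)$ is not null when $a\ne0$. Let $a_d(z,\hbar)\neq0$ be the part of $a$ of lowest weight $d$. Since $a_d$ is homogeneous for the weight, the polynomial $a_d(z,1)$ is nonzero.

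Take $r=2d+1$, so that $\varepsilon=m^{-d-1}$. The substitution $z=\zeta/\sqrt m$ and dominated convergence give
$$m^d\,\big\|[\chi a_{\le r}]\big\|^2\longrightarrow e^{\psi(0)}\int_{\mathbb C^n}|a_d(\zeta,1)|^2e^{-|\zeta|^2}d\lambda>0 .$$
By Lemma 1, $m^d\|S(a)_{m,r}\|^2$ has the same limit. Thus $\langle S(a)_{m,r},S(a)_{m,r}\rangle$ is not $O(\varepsilon)$, and $S(a)$ is not null.

The coefficient map is therefore well defined and injective on both $V_1/\!\sim$ and $V_{1/2}/\!\sim$. It is surjective on both, because $S(a)$ lies in $V_1\subset V_{1/2}$ and has coefficient series $a$.

**Part 2.** Let $\nu$ be null and $c\in\mathcal F$. Take adjoints, apply Lemma 3 to $\bar f=\sum\hbar^k\bar f_k$, and use the boundedness of $\nu$:
$$
\begin{aligned}
\big\langle(T_f\nu)_{m,r},S(c)_{m,r}\big\rangle
&=\big\langle\nu_{m,r},(T_{\bar f}S(c))_{m,r}\big\rangle\\
&=\big\langle\nu_{m,r},S\big(P(\hat{\bar f}c)\big)_{m,r}\big\rangle+O(\varepsilon)=O(\varepsilon).
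\end{aligned}
$$
So $T_f\nu$ is null. If $\alpha=S(a)+\nu$, then Lemma 3 shows that $T_f\alpha-S(P(\hat fa))$ is null. This is the assertion.

**Part 3.** Let $f,g\in C^\infty(X)[[\hbar]]$ and $\alpha\in V_{1/2}$. Apply (1) with $N=r+1$ to the finitely many pairs $(f_i,g_j)$ with $i,j\le r$. Since $\alpha$ is bounded,
$$
\begin{aligned}
(T_fT_g\alpha)_{m,r}&=\sum_{i+j+k\le r}m^{-i-j-k}\,T_{C_k(f_i,g_j),m}\,\alpha_{m,r}+O(m^{-r-1})\\
&=(T_{f\star g}\alpha)_{m,r}+O(m^{-r-1}).
\end{aligned}
$$
The difference is null, so $T_fT_g=T_{f\star g}$ on $H_{z_0}$. Clearly $T_1$ is the identity. Finally, the action $(f,a)\mapsto P(\hat fa)$ is $\mathbb C[[\hbar]]$-bilinear, so $T_{f\star g}=\sum_k\hbar^kT_{C_k(f,g)}$ for $f,g\in C^\infty(X)$. $\blacksquare$

## 4. Comparison with the original formulation

Nothing in this section is needed for the proof.

**Proposition.** *For every $X$ of positive dimension and every $z_0$, there are $f\in C^\infty(X)$ and a sequence $\alpha$ lying in every $V_\theta$ such that $T_f\alpha\notin V_\theta$ for all $\theta>\frac12$.*

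*Proof.* Take $\alpha=S(1)$ and $f=\chi|z_1|^2$. By the theorem, the only possible coefficient series of $T_f\alpha$ is $b=P(z_1\bar z_1)$. The map $Q_j$ lowers weight by 1, and $\bar z_j-D_j$ raises it by at least 1. So $P$ does not lower weight, and $b_{\le1}=0$.

Condition (4) with $r=1$ and $q=0$ would therefore require
$$\langle fS_{m,0,2},S_{m,0,2}\rangle=O(m^{-2\theta}).$$
By Lemma 1, $S_{m,0,2}=[\chi]+O(m^{-1})$, and by (5), $[f\chi]=O(m^{-1})$. Hence the left side equals $\langle[f\chi],[\chi]\rangle+O(m^{-2})$. Rescaling gives
$$m\,\langle[f\chi],[\chi]\rangle\longrightarrow e^{\psi(0)}\int_{\mathbb C^n}|\zeta_1|^2e^{-|\zeta|^2}d\lambda>0.$$
This forces $\theta\le\frac12$. $\square$

**Passage to the quotient.** The proof of [CLL1, Lemma 3.13] uses the inequality $|\langle f\alpha,S\rangle|\le\sup|f|\cdot|\langle\alpha,S\rangle|$. This fails whenever $S$ is orthogonal to $\alpha$ but not to $f\alpha$. The adjoint argument in Part 2 replaces that step.

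**The formal operators agree.** In [CLL1], the formal Toeplitz operator of $f$ sends $a$ to the series $b\in\mathcal F$ for which $\hat fa-b$ is orthogonal to every $z^q$ in the formal inner product. That inner product is the asymptotic expansion of the local integrals used here. The computation preceding (6), with $s_0=z^q$, shows that $\sum_jD_j\mathcal W$ is formally orthogonal to every $z^q$. Hence $b=P(\hat fa)$, and (7) is a formula for their formal projection.
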